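# The Tractability Frontier of Graph-Like Fixed-Point Query Sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which graph-like sets of recursive queries can be evaluated in fixed-parameter polynomial time. Our query language covers Datalog, stratified Datalog and least fixed-point logic. Input relations have bounded arity, but recursive predicates may have any arity, and quantifiers and fixed points may alternate freely. We extend Chen's thickness from first-order sentences to this language and prove a dichotomy. Bounded thickness gives an effective rewriting into boundedly many variables, and hence tractability. Unbounded thickness gives W[1]-hardness or co-W[1]-hardness. For Datalog we also prove, with no complexity assumption, that bounded thickness characterizes rewritability into boundedly many variables. The proof shows that every predicate either can be replaced by predicates of smaller arity, or can simulate a clique of constraints on its arguments.

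## 1. Introduction

Which queries are easy to evaluate? Since queries are short and databases are large, it is usual to fix a set of queries and ask whether evaluation is fixed-parameter tractable, with the query as parameter [16]. Grohe, Schwentick and Segoufin [12] answered this for conjunctive queries restricted through their graphs, and Grohe [11] for all bounded-arity sets of conjunctive queries. Chen and Dalmau [6] added universal quantifiers. Chen [5] then classified the *graph-like* sets of first-order sentences, using a measure called thickness. He proposed the first-order case as a basis for studying the logics of databases and verification.

Those logics have recursion. This article gives the classification for recursive queries.

Neither of the two obvious criteria is correct. The first is the arity of the recursive predicates. The program

$$X(x_1,\dots,x_k)\leftarrow E(x_1,x_2),\,X(x_2,\dots,x_k,y)\qquad\quad X(\bar x)\leftarrow U(x_1) \tag{1}$$

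has arity $k$, but it only follows a path. The second is the treewidth of the conjunctive queries into which a program unfolds. Take variables $z_{ij}=z_{ji}$, write $\bar z_i=(z_{i1},\dots,z_{ik})$, and consider

$$X(\bar x)\leftarrow E(x_1,z_{11}),\dots,E(x_k,z_{kk}),\,X(\bar z_1),\dots,X(\bar z_k)\qquad\quad X(\bar x)\leftarrow U(x_1),\dots,U(x_k). \tag{2}$$

Every complete unfolding of (2) is a disjoint union of paths. Nevertheless, these programs generate an intractable graph-like set. The arguments of $X$ are connected only through further calls of $X$, and this apparently circular connection can carry information.

**Our approach.** We write queries as rules with negation and a parity condition. A set of programs is graph-like when it is closed under copying rules and predicates, deleting literals, and replacing input symbols. As in [5], equality is not built in. In particular, a value passed unchanged around a recursive cycle counts as passing through a binary atom, whose symbol may be replaced.

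We define a computable thickness for programs, and prove that a graph-like set of bounded input arity is tractable exactly when its thickness is bounded, under the usual complexity assumption (Theorem 4.1).

The proof has two parts. First, we use Menger's theorem to eliminate predicates in favour of predicates of smaller arity, for as long as possible. Second, we show that every remaining predicate can simulate a clique of constraints. The simulation of one predicate uses the simulations of others, and possibly its own. We resolve this circularity by passing down numerical comparisons whose values decrease, whatever the players of the evaluation game do.

**Earlier work.** The closest results on recursion concern restricted languages: regular path queries [17, 10], their extension by synchronous relations [9], and queries under guarded dependencies [2, 8]. Width-based upper bounds for stratified and bounded-variable languages appear in [1, 20]. We know of no earlier classification for Datalog or fixed-point logic.

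We borrow several ideas. The grid reduction is from [12]. From [5] we take the use of a connected quantifier block to simulate constraints under the opposite quantifier, and the sorting of variables by the player who binds them. Improving a decomposition along small separators recalls Thomas's lean decompositions [19]. Synchronized pebbles are a familiar source of hardness, going back to Kozen [13].

## 2. Preliminaries

### 2.1 Programs

Structures are finite and nonempty. A *program* has input symbols, predicates and finitely many rules. Each predicate has an arity and an *owner*, Eve or Adam. One nullary predicate, the *goal*, is owned by Eve and is never called.

A *rule* has the form $X(\bar x)\leftarrow\lambda_1,\dots,\lambda_s$, with $s\ge0$. The *head variables* $\bar x$ are distinct, and all other variables are *local*. Each literal $\lambda_i$ is of one of two kinds.

- An *input literal* is $R(\bar z)$ or $\neg R(\bar z)$, for an input symbol $R$.
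- A *call* applies a predicate $Y$ to distinct variables $\bar z$, and carries a *priority* in $\mathbb N$. It is *positive*, written $Y(\bar z)$, if $X$ and $Y$ have the same owner. Otherwise it is *negative*, written $\neg Y(\bar z)$.

Programs are evaluated by a game. At position $X(\bar b)$, the owner of $X$ chooses a rule for $X$ and values for its local variables. The opponent then chooses a literal. At an input literal, the owner wins exactly when it is true. At a call, play moves to the called position. A player who cannot move loses. Eve wins an infinite play when the largest priority seen infinitely often is even.

Such games are positionally determined [7]. We call $X(\bar b)$ *true* if its owner wins from it. Thus:

$$X(\bar b)\text{ is true}\iff\text{some rule for }X\text{ and some local values make all its literals true.}\tag{$*$}$$

A structure satisfies a program if the goal is true. Programs satisfied by the same structures are *equivalent*.

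A *Datalog program* has all predicates owned by Eve, no negated input literals, and all priorities equal to 1. The standard evaluation game of a sentence of least fixed-point logic [14] is a program. Equality, including any repetition among the arguments of a call, is expressed with an input symbol.

The *input arity* of a program is the largest arity of an input symbol. We never restrict the arity of predicates.

### 2.2 Graph-like sets

**Definition 2.1.** A program $P'$ is a *variant* of $P$ if each predicate of $P'$ is designated as a *copy* of a predicate of $P$ with the same arity and owner, goal corresponding to goal, and each rule of $P'$ arises from a rule of $P$ by:

- deleting some literals;
- replacing each predicate occurrence by one of its copies;
- replacing each occurrence of an input symbol by an input symbol of the same arity.

A rule of $P$ may be used any number of times, or not at all.

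The *handover graph* of $P$ has a vertex $(X,i)$ for each argument position of each predicate. It has an edge $(X,i)\to(Y,j)$ if some rule for $X$ passes its $i$th head variable as the $j$th argument of a call of $Y$. We call $P$ *renewing* if this graph is acyclic.

For any $P$, form $P^\sharp$ as follows. Whenever an argument $x$ of a call gives an edge lying on a cycle, replace that argument by a new local variable $x'$ and add the literal $\mathrm{Eq}(x,x')$. Then $P^\sharp$ is renewing, and it agrees with $P$ when $\mathrm{Eq}$ is the identity. If $P$ is renewing, then $P^\sharp=P$.

**Definition 2.2.** The *hull* $\Phi^\circ$ of a set $\Phi$ of programs consists of $\Phi$ and all variants of the programs $P^\sharp$ with $P\in\Phi$. The set $\Phi$ is *graph-like* if $\Phi=\Phi^\circ$.

Variants of variants are variants, and variants of renewing programs are renewing. Hence every hull is graph-like.

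### 2.3 Graphs and complexity

The graph $G(\rho)$ of a rule $\rho$ has the variables of $\rho$ as vertices. Two variables are adjacent if they occur together in a literal of the body. The *width* of $\rho$ is one plus the treewidth of $G(\rho)$ with a clique added on the head variables. The width of a program is the largest width of a rule.

We use three known results.

- For each $m$ there is a $w(m)$ such that every graph of treewidth greater than $w(m)$ has an $m\times m$ grid minor [18].
- Parity games with $n$ vertices and $d$ priorities can be solved in time $f(d)\,n^{O(1)}$, with $f$ computable [4].
- For fixed $m$, monotone circuits detecting $m$-cliques in $n$-vertex graphs have size $\Omega(n^m/(\log n)^m)$ [3].

The problem $\mathsf{MC}[\Phi]$ asks whether a given structure satisfies a given program, which is promised to lie in $\Phi$. The program is the parameter. In a *non-uniform* algorithm or reduction, the procedure may depend on the parameter, but the exponent may not.

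## 3. Thickness

We first justify substituting predicates inside a parity game.

**Lemma 3.1.** *Let two programs share a set $\mathcal K$ of predicates that contains the goal and meets every cycle of calls in either program. For $X\in\mathcal K$, write the rules for $X$ as a formula using $(*)$, and substitute for predicates outside $\mathcal K$ until none remains. Write each remaining call of $Y$ using a symbol $Y_p$, where $p$ is the largest priority on the chain of calls leading to it.*

*If, for each $X\in\mathcal K$, the two resulting formulas are logically equivalent with the $Y_p$ as independent symbols, then the programs are equivalent.*

*Proof.* Divide plays into rounds at their visits to $\mathcal K$. A round is a finite game. Its outcome is a win for one player, or a new position together with the largest priority seen.

The formula determines the sets of outcomes that each player can force: interpret $Y_p(\bar b)$ as true when that outcome counts in favour of the owner of $Y$. These sets are therefore the same in both programs.

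A player with a positional winning strategy in one program can thus force, in each round of the other, an outcome allowed by that strategy. Every resulting play has the outcome sequence of a winning play. ∎

Write $P\approx Q$ if, from any variant of either program, one can compute an equivalent variant of the other. This relation is transitive.

A program is *signed* if each predicate is declared positive or negative and is called only with that sign. The goal is positive. To sign a program, make two copies of each predicate, with the same rules, and direct each call to the copy of its sign. This preserves $\approx$ and the renewing property. We always discard predicates that are unreachable from the goal.

A *piece* of a rule is a set $C$ of its literals. Its *boundary* $\partial C$ consists of the variables of $C$ that also occur in the head or in a literal outside $C$.

**Definition 3.2.** A predicate $X$ of arity $K\ge1$ in a signed program is *reducible* if the body of each of its rules can be partitioned into pieces $C$ with $|\partial C|<K$. If $X$ is negative, we also require these boundaries to consist of head variables.

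Given such partitions, a *reduction step* has two stages.

1. **Fold.** For each piece $C$, introduce a predicate $Z_C$ with the same owner as $X$ and the rule $Z_C(\partial C)\leftarrow C$. Replace $C$ by the call $Z_C(\partial C)$, of priority 0.
2. **Eliminate.** If $X$ is positive, replace its calls, in all possible ways, by either a folded body of $X$ or nothing. Rename local variables apart. If $X$ is negative, replace each call of $X$ by the literals $\neg Z_C$, for all pieces of all its rules, with the corresponding arguments. In both cases the inserted calls inherit the priority of the replaced call. Delete $X$.

Elimination applies also to the rules for the $Z_C$. It removes every call of $X$, since the folded bodies contain none.

**Lemma 3.3.** *A reduction step takes a signed renewing program $P$ to a signed renewing program $Q\approx P$. There is no infinite sequence of steps.*

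*Proof.* Each $Z_C$ is called only with the sign of $X$, and arguments of calls remain distinct.

Let $P_1$ be the folded program. A handover cycle in $P_1$ gives one in $P$, by shortcutting the positions of the $Z_C$. Each handover edge of $Q$ comes from a path of length one or two in $P_1$. So $Q$ is renewing.

A step replaces one predicate by finitely many of smaller arity. The multiset of arities therefore decreases, which proves termination.

We prove $P\approx P_1\approx Q$. The substitutions and regroupings below preserve equivalence by Lemma 3.1. The predicates outside $\mathcal K$ are the copies of the $Z_C$ for the first relation, and the copies of $X$ for the second.

*Folding.* Given a variant of $P$, fold each copy of a rule for $X$. For each piece, use a new copy of $Z_C$ whose only rule contains the surviving literals of $C$. Conversely, given a variant of $P_1$, substitute the rules of the copies of the $Z_C$ for their calls in all possible ways. The result is a variant of $P$.

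*Positive elimination.* Given a variant of $P_1$, substitute the rules of the copies of $X$ in all possible ways. This gives a variant of $Q$. Conversely, given a variant of $Q$, collect the literals that came from one call of $X$, and make them the only rule of a new copy of $X$.

*Negative elimination.* Given a variant of $Q$, collect the literals $\neg Z'_C$ that came from one call of $X$. Replace them by $\neg X'$, where the new copy $X'$ has one rule $X'(\bar x)\leftarrow Z'_C(\partial C)$ for each of them.

Conversely, consider a copy $X'$ in a variant of $P_1$. Its rules involve only head variables. Hence $\neg X'$ is the disjunction, over all selections of one call from each rule, of the conjunction of the negated selected calls. Distribute these disjunctions over the calling rules.

A selection may contain several copies $Z'_1,\dots,Z'_t$ of one $Z_C$, with the same arguments and priority. Replace their negations by the negation of one copy having all their rules. This leaves the game unchanged: either way, the opponent chooses one of these rules. Only finitely many such unions are needed, and the result is a variant of $Q$. ∎

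A signed renewing program with no reducible predicate is *normal*.

**Lemma 3.4.** *In a normal program, every predicate $X$ of arity $K\ge1$ has a rule $\rho$, called its* witness rule, *with the following property.*

1. *If $X$ is positive, then $\rho$ has a literal, called the* target, *and $G(\rho)$ has $K$ vertex-disjoint paths, called* tracks. *Each track starts at a head variable and meets the variables of the target only in its last vertex. Tracks may have length zero.*
2. *If $X$ is negative, then every head variable occurs in the body of $\rho$. Any two head variables are joined in $G(\rho)$ by a path whose interior vertices are local.*

*Proof.* For (2), partition each body into the classes of literals connected through shared local variables. The boundaries consist of head variables. As $X$ is not reducible, some class contains all of them.

For (1), suppose that there is no such rule. Fix a rule and one of its literals $\lambda$. By Menger's theorem, a set $S$ of fewer than $K$ variables separates the head variables from the variables of $\lambda$.

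Let $C$ consist of $\lambda$ and all literals having a variable in a component of $G(\rho)-S$ that meets $\lambda$. Every variable of $C$ outside $S$ lies in such a component. It is therefore local, and occurs only in $C$. Thus $\partial C\subseteq S$.

So the body is covered by pieces with boundaries smaller than $K$. Choose such a cover with the least total size. Regard the head as one extra literal. Then $|\partial C|$ is a hypergraph cut function, and so

$$|\partial(C\setminus D)|+|\partial(D\setminus C)|\le|\partial C|+|\partial D|.$$

If two members $C,D$ of the cover overlapped, we could replace $C$ by $C\setminus D$, or $D$ by $D\setminus C$, without increasing its boundary. This would contradict minimality. The cover is therefore a partition, and $X$ is reducible, a contradiction. ∎

**Definition 3.5.** A *normal form* of $P$ is a normal program obtained by signing $P^\sharp$ and applying reduction steps. The *thickness* $\mathsf{thick}(P)$ is the least width of a normal form of $P$.

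Each step offers finitely many choices, so Lemma 3.3 and König's lemma show that thickness is computable.

For example, add a goal calling $X$ to programs (1) and (2). In (1), cutting between the two body literals lowers the arity by one and reproduces the same recursion. Repeating this gives thickness 2, for every $k\ge2$. In (2), the paths $x_1,z_{11}$ and $x_j,z_{jj},z_{j1}$ for $j>1$ lead disjointly to the first call. Any piece containing that call has a boundary vertex on each path. So $X$ is not reducible, and the thickness is at least $k$.

**Theorem 3.6.** *There is an algorithm that, given $P$ and a variant $P'$ of $P^\sharp$, computes a program equivalent to $P'$ with at most $\mathsf{thick}(P)$ variables per rule. If $P$ is a Datalog program, so is the output.*

*Proof.* Compute a normal form $Q$ of least width. By Lemma 3.3, compute a variant of $Q$ equivalent to $P'$. Its rules have width at most $\mathsf{thick}(P)$.

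For each rule, take an optimal tree decomposition whose root bag contains the head variables, and assign each literal to a bag containing its variables. For each non-root node, introduce a predicate with the same owner, whose arguments are the variables shared with the parent bag.

The rule at a node contains the literals assigned there and calls of priority 0 to its children. The root keeps the original head. Lemma 3.1 gives equivalence.

Normal forms of Datalog programs are Datalog programs. In that case the added calls may be given priority 1, since Eve loses every infinite play either way. ∎

## 4. Graph-like queries

We can now state the classification. It applies to the hull of an arbitrary set, and so to every graph-like set.

**Theorem 4.1 (Main theorem).** *Let $\Phi$ be a set of programs of bounded input arity.*

1. *If $\Phi$ has bounded thickness, then $\mathsf{MC}[\Phi^\circ]$ is fixed-parameter tractable.*
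2. *Otherwise, $\mathsf{MC}[\Phi^\circ]$ is W[1]-hard or co-W[1]-hard under non-uniform FPT-reductions. The reductions are uniform if $\Phi$ is computably enumerable. For Datalog programs, the problem is W[1]-hard.*

*Proof.* Let $k$ bound the thickness, and let $P'$ be the input program. If $\mathsf{thick}(P')\le k$, replace $P'$ by $P'^\sharp$ and interpret $\mathrm{Eq}$ as the identity.

Now enumerate programs until finding a $P$ of thickness at most $k$ such that the current program is a variant of $P^\sharp$. The promise ensures that this search ends, and it does not involve the structure.

Apply Theorem 3.6 to obtain a program $P''$ with $k$ variables per rule. On an $n$-element structure, its game has $O(|P''|^2n^k)$ vertices and $O(|P''|)$ priorities. It can be solved in FPT time by [4]. This proves (1).

Part (2) is Theorem 6.3. ∎

**Corollary 4.2.** *Assume that* Clique *is not non-uniformly fixed-parameter tractable. For a graph-like set $\Phi$ of bounded input arity, the following are equivalent:*

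1. *$\mathsf{MC}[\Phi]$ is fixed-parameter tractable.*
2. *$\Phi$ has bounded thickness.*
3. *For some $k$, every member of $\Phi$ is equivalent to a program with $k$ variables per rule, possibly using built-in equality.*

*Proof.* Theorem 4.1 gives (1)⇔(2), and Theorem 3.6 gives (2)⇒(3). Condition (3) gives a non-uniform FPT algorithm, and hence implies (2). ∎

For Datalog, the equivalence of (2) and (3) needs no assumption. We prove this at the end of Section 6.

**Theorem 4.3.** *A graph-like set of Datalog programs of bounded input arity has bounded thickness if and only if, for some $k$, each member is equivalent to a Datalog program with $k$ variables per rule, possibly using built-in equality.*

## 5. Simulating constraints by calls

Fix a normal program $Q$ of input arity at most $r$, and fix its witness rules, targets and tracks. Let $L\ge1$ bound the number of vertices of its handover graph.

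The *depth* of a head variable is the length of a longest handover path starting at its position. It is less than $L$, and it decreases when the variable is passed to a call.

A *term* is $x$ or $f(x)$, where $f$ is a unary function symbol. A *test* has one of the following forms:

- a *unary test* $U(x)$ or $\neg U(x)$;
- a *comparison* $s\le t$ or $s<t$, where $s,t$ are terms on distinct variables.

The negation of a test is again a test. A *demand* is a finite conjunction of tests. It is *simple* if each variable occurs in its comparisons through only one term. We write an equality as two comparisons.

Demands are interpreted over a set $B=\{0,\dots,N-1\}$, with arbitrary functions and subsets for their symbols.

A literal $\lambda$ *realizes* a demand $D$ on its variables if we can compute a replacement literal $\lambda[D]$ with the following properties. It comes with finitely many copies of predicates and rules of $Q$, as allowed in a variant, and uses fresh input symbols. For every interpretation of $D$, we can compute relations on $B$ for these symbols so that $\lambda[D]$ is true at exactly the tuples satisfying $D$. This last computation must take time $N^{O(r)}$, up to a factor computable from $Q$ and $D$. The copies must not depend on the interpretation.

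**Proposition 5.1.** *Input literals and negative calls realize all demands. Positive calls realize all simple demands.*

*Proof.* An input literal receives a fresh symbol, interpreted so that the literal expresses $D$. A literal with an empty demand is deleted. For a call of $X$, transfer $D$ to the head variables of $X$. We construct a copy $X[D]$.

**Routing.** Let $E$ be a simple demand on the head variables of $X$. If $X$ is negative, assume that $E$ has at most one comparison. We assign tests to the literals of the witness rule.

Assign each unary test to a literal containing its variable. Treat comparisons as follows.

- Suppose that $X$ is positive. For each variable occurring in a comparison, let $z_0,\dots,z_t$ be its track, where $z_0$ stands for its term in $E$. If it occurs on a left side, introduce the links $z_0\le z_1\le\dots\le z_t$. If it occurs on a right side, introduce $z_t\le\dots\le z_1\le z_0$. Assign each comparison of $E$ to the target, with its terms replaced by the ends of their tracks.
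- Suppose that $X$ is negative, and that the comparison is $s\bowtie t$. Take a path between its variables with local interior $z_1,\dots,z_j$. Introduce the links $s\le z_1\le\dots\le z_j\bowtie t$. If $j=0$, the only link is $s\bowtie t$.

Assign each link to a literal containing its two variables. Every literal $\lambda$ now has a simple demand $D'$. Replace $\lambda$ by $\lambda[D']$, and call the resulting rule $\mathrm{route}(E)$.

Under an assignment, the *height* of a comparison is the smaller of its two values. Routing has two properties.

**(a)** *If $E$ is true and its comparisons have height at most $h$, then some local values make all assigned tests true, with all assigned comparisons of height at most $h+1$.*

For positive $X$, give the local variables on a track the value $\min(v,h+1)$, where $v$ is the value of its first term. Left sides have value at most $h$, so all tests hold. For negative $X$, give the interior variables the value of $s$.

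**(b)** *If $E$ has a false comparison of height at most $h$, then for all local values some assigned comparison is false and has height at most $h$.*

Let $s\bowtie t$ be that comparison. Then $t$ has value at most $h$. The assigned comparisons contain a chain from $s$ to $t$ that implies $s\bowtie t$. Take the last false member of this chain. Its right side has value at most that of $t$.

**Shifting.** Put $c=2L+2$ and $g(v)=\max(v-c,0)$. Suppose that $E$ has comparisons and that none contains a function symbol.

Consider the maps $\alpha$ from the compared variables to $\{0,\dots,c-1,\infty\}$. Call $\alpha$ *admissible* if it satisfies every comparison in which at least one side receives a finite value. For admissible $\alpha$, let $E_\alpha$ contain:

- the unary tests of $E$;
- for each compared variable $x$, a unary test saying $x=\alpha(x)$, or saying $x\ge c$ if $\alpha(x)=\infty$;
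- the comparison $g(x)\bowtie g(y)$ for each $x\bowtie y$ in $E$ with $\alpha(x)=\alpha(y)=\infty$.

Then $E$ is equivalent to the disjunction of the $E_\alpha$. When the unary tests describing $\alpha$ hold, each surviving comparison keeps its truth value and loses $c$ in height.

For such $E$, let $\mathrm{Rules}(E)$ consist of the rules $\mathrm{route}(E_\alpha)$. For every other $E$, let it consist of $\mathrm{route}(E)$ alone.

If $X$ is positive, give $X[D]$ the rules $\mathrm{Rules}(D)$. If $X$ is negative, give it the rules $\mathrm{Rules}(\neg\theta)$ for all tests $\theta$ of $D$.

Function symbols are never nested, and only finitely many symbols are used. Hence the construction creates finitely many copies. It remains to prove correctness, for which we use only $(*)$.

**Claim 1.** *If a unary test of $D$ is false, then $\lambda[D]$ is false. If $D$ consists only of true unary tests, then $\lambda[D]$ is true.*

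Use simultaneous induction on the largest depth of the variables concerned. For positive $X$, every rule passes each unary test to a literal containing the same variable. For negative $X$, the rule belonging to a unary test passes only its negation to one such literal. The receiving literal is an input literal, or a call in which the variable has smaller depth. The claim follows.

For a demand on head variables, put $\tau(D)=0$ if no comparison contains a function symbol. Otherwise, let $\tau(D)$ be one plus the largest depth of a variable under a function symbol in a comparison. Thus $\tau(D)\le L$.

Routing applies function symbols only to head variables. Hence, if $\tau(E)\ge1$, every demand $D'$ that $\mathrm{route}(E)$ assigns to a call has $\tau(D')\le\tau(E)-1$.

**Claim 2.** *Let $h\ge0$. If $D$ is true and all its comparisons have height at most $h$, then $\lambda[D]$ is true. If $D$ has a false comparison of height at most $h$, then $\lambda[D]$ is false.*

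Use simultaneous induction on $p=h+2\tau(D)$. Demands without comparisons are covered by Claim 1. Consider $\mathrm{Rules}(E)$, where $E$ has a comparison and $\tau(E)\le\tau(D)$.

If $\tau(E)\ge1$, the comparisons supplied by (a) or (b) have induction measure at most

$$h+1+2(\tau(E)-1)<p.$$

If $\tau(E)=0$, consider a rule $\mathrm{route}(E_\alpha)$. If $\alpha$ does not describe the current values, the rule fails by Claim 1. Otherwise, the comparisons supplied by (a) or (b) have measure at most

$$h-c+1+2L<p.$$

In this last case, a false comparison of $E$ survives in $E_\alpha$, because $\alpha$ is admissible.

By induction and Claim 1, we conclude the following. If $E$ is true with heights at most $h$, some member of $\mathrm{Rules}(E)$ succeeds. If $E$ has a false comparison of height at most $h$, every member fails.

For positive $X$, take $E=D$. For negative $X$, take $E=\neg\theta$ for the comparisons $\theta$ of $D$, noting that negation preserves height; the rules for unary tests are covered by Claim 1. If $D$ is true, every rule for $X[D]$ fails. If $D$ has a false comparison of height at most $h$, a rule for its negation succeeds. Since the call is negated, Claim 2 follows, and with it the proposition. ∎

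We now remove the restriction to simple demands, at the price of adding a counter to each value. Let $k$ bound the predicate arities of $Q$.

**Proposition 5.2.** *Every literal realizes every demand in the following sense. Given an interpretation over $A=\{0,\dots,n-1\}$, we use the universe $B=A\times\{0,\dots,k^2n^2\}$, with first projection $\pi$. The replacement literal is true at $\bar b$ exactly when $\pi(\bar b)$ satisfies the demand.*

*Proof.* Number the elements of $B$, and compose the terms and unary tests with $\pi$. Proposition 5.1 then handles input literals and negative calls.

Consider a positive call of $X$, of arity $K\ge1$, with demand $D$. Start with the witness rule of $X$. As long as the target is a positive call, substitute the witness rule of its predicate and extend the $K$ tracks.

The tracks stay disjoint, and each of their edges lies in a literal other than the current target. We call these *side literals*. Any finite unfolding of this kind can be implemented in a variant, by a chain of copies with one rule each. Side literals to which we assign no tests are deleted.

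Suppose that the process ends. Require equality along every track edge. These are simple demands on the side literals. Assign $D$, transferred to the track ends, to the final target. This target is an input literal or a negative call, so Proposition 5.1 applies throughout.

Suppose instead that the process never ends. A *state* consists of a target predicate and the positions of the $K$ track ends among its arguments. The initial state is $X$ with its own arguments.

Unfolding $L$ witness rules from a state $s$ gives a rule $\rho_s$ that calls a next state $s'$. There are finitely many states. Each track of $\rho_s$ has an edge, since no variable can be handed over $L$ times.

We can therefore make $\rho_s$ apply any function $F:B\to B$ to every track. Require $F(x)=z$ on its first edge $xz$, and equality on the remaining edges. Unary tests on $x$ can be assigned to the literal of the first edge. All these demands are simple.

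List the pairs of assignments $(x_i=a,\ x_j=a')$ over $A$ that violate a comparison of $D$. There are $M\le k^2n^2$ of them. For each state $s$, create a copy $Y_s$ with the following rules.

- For each $i\le K$, use $\rho_s$ with $F(a,t)=(a,\max(t-1,0))$, calling $Y_{s'}$. Test that the value $(a,t)$ on track $i$ has $1\le t\le M$, and that the $t$th forbidden pair prescribes for $x_i$ a value different from $a$.
- Use $\rho_s$ with its target deleted, and test that the counter on the first track is zero.

By induction on $t\le M$, the predicate $Y_s$ is true with track values $(a_1,t),\dots,(a_K,t)$ exactly when $\bar a$ avoids the first $t$ forbidden pairs.

Finally, give $X[D]$ the rule of the initial state, with $F(a,t)=(a,M)$, calling the copy for the next state. Add the unary tests of $D$, composed with $\pi$. This realizes $D$. ∎

**Remark 5.3.** If $Q$ is a Datalog program, unary tests are handed down without being negated. The list of forbidden pairs depends only on the comparisons. So, if $D$ has no negated unary tests and its function symbols are fixed, every input fact constructed above is a conjunction of constants and statements $U(a)$, for set symbols $U$ of $D$.

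## 6. Hardness

In a normal program, consider a chain of rules $\rho_0,\dots,\rho_j$. Here $\rho_0$ is a rule for the goal, and each $\rho_i$ with $i<j$ has a selected call of the head predicate of $\rho_{i+1}$.

Every variable of $\rho_j$ *originates* at a local variable of some $\rho_i$, found by following the selected calls backwards. Distinct variables have distinct origins.

A *site* for a player consists of such a chain, with $\rho_j$ owned by that player, and a set $V$ of variables of $\rho_j$ originating in rules owned by that player. Its graph is $G(\rho_j)[V]$.

**Lemma 6.1.** *A normal program of width greater than $w(m)+2m^2+1$ has a site whose graph has an $m\times m$ grid minor.*

*Proof.* Suppose that all predicates have arity less than $2m^2$. Take a rule of maximum width. After its head variables are removed, its graph has treewidth greater than $w(m)$. Its local variables, with any chain leading to it, give the required site.

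Otherwise, take a chain whose last rule calls a predicate of arity at least $2m^2$. At least $m^2$ arguments of this call originate in rules of the same player. End the chain at the last rule in which one of these arguments originates. All of them occur together in a call of that rule, so they form a clique. ∎

**Lemma 6.2.** *Let a normal program $Q$ have a site whose graph has an $m\times m$ grid minor, where $m\ge2$. One can compute a variant $Q_m$ of $Q$ with the following property. From a graph $H$ one can construct a structure on which the site's player wins exactly when $H$ has an $m$-clique.*

*The structure has $O(|V(H)|^6)$ elements and is built in time $|V(H)|^{O(r)}$, up to factors computable from $Q$ and $m$.*

*Proof.* Let $A=V(H)^2$, and fix branch sets $V_{ij}$ for the grid. Impose these tests:

- equality on each edge inside a branch set;
- equality of first coordinates on an edge between $V_{ij}$ and $V_{i,j+1}$;
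- equality of second coordinates on an edge between $V_{ij}$ and $V_{i+1,j}$;
- on one variable of $V_{ij}$, the unary test that its value $(u,v)$ satisfies $u=v$ if $i=j$, and $uv\in E(H)$ otherwise.

The first three conditions say that $V_{ij}$ has a common value $(u_i,v_j)$. The last says that $u_i=v_i$ and that these vertices form a clique. So the tests are satisfiable exactly when $H$ has an $m$-clique.

Assign each test to a literal of the site's last rule containing its variables. Realize the resulting demands by Proposition 5.2, and delete the other literals of that rule. Give each rule of the chain its own copy of its head predicate. In every earlier rule, retain only the selected call.

The site's player chooses all tested values, and the other player's choices of values along the chain affect no test. Thus the site's player wins exactly when the tests are satisfiable. The size and time bounds follow from Proposition 5.2. ∎

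**Theorem 6.3.** *If $\Phi$ has bounded input arity and unbounded thickness, then* Clique *or its complement has a non-uniform FPT-reduction to $\mathsf{MC}[\Phi^\circ]$. The reduction is uniform if $\Phi$ is computably enumerable. For Datalog programs it is a reduction from* Clique.

*Proof.* The normal forms of members of $\Phi$ have unbounded width. By Lemma 6.1, one fixed player has sites with arbitrarily large grid minors. For Datalog that player is Eve.

Given $m$, choose $P\in\Phi$ and a normal form $Q$ having such a site with an $m\times m$ grid minor. If $\Phi$ is computably enumerable, they can be found by enumeration.

Since $Q\approx P^\sharp$, the variant $Q_m$ of Lemma 6.2 can be converted into an equivalent program $P_m\in\Phi^\circ$. This program depends only on $m$. The construction of Lemma 6.2 is a reduction from Clique if the player is Eve, and from its complement if the player is Adam. ∎

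*Proof of Theorem 4.3.* Bounded thickness gives the rewriting by Theorem 3.6.

Conversely, suppose that the thickness is unbounded, and that every member is equivalent to a Datalog program with $k$ variables per rule. Fix $m>12k+6r$, where $r\ge2$ bounds the input arity, and take $P_m$ as above.

For graphs $H$ on a fixed set of $n$ vertices, the constructed structures have a common universe of size $N=O(n^6)$. The edges of $H$ enter only through unnegated unary tests. By Remark 5.3, every input fact is a conjunction of constants and boundedly many edge variables.

A fixed $k$-variable Datalog program reaches its fixed point in $O(N^k)$ stages. Each stage is computed by a monotone circuit of size $O(N^k)$. We obtain monotone circuits of size $O(n^{12k}+n^{6r})$ for $m$-Clique, contradicting [3]. ∎

## 7. Discussion

**The first-order case.** A layered sentence in the sense of [5] becomes a program with one predicate and one rule per quantifier block. Nested blocks become negative calls. The connectivity required of layered formulas makes this program normal, and its width is Chen's thickness. Our measure thus extends his.

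The two notions of graph-likeness differ, however. Chen closes under the distributive and quantifier laws, whereas we close under copying. We therefore do not claim his theorem as a formal special case.

**The role of fixed points.** The proofs in Section 5 use only $(*)$. The hardness instances have the same answer for every choice of priorities. Thickness does not depend on priorities either. So the frontier is the same for least, greatest and alternating fixed points.

**What is not classified.** As in [5], our theorem concerns graph-like sets, and a subset of an intractable hull may be tractable. The hull also treats a value passed around a cycle as an edge. We leave open the classification of sets of non-renewing programs that are closed under variants alone. We also leave open the exact complexity of the hard cases.

## References

1. I. Adler, M. Weyer. Tree-width for first order formulae. *LMCS*, 2012.
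2. P. Barceló, V. Dalmau, C. Feier, C. Lutz, A. Pieris. The limits of efficiency for open- and closed-world query evaluation under guarded TGDs. *PODS*, 2020.
3. N. Alon, R. Boppana. The monotone circuit complexity of Boolean functions. *Combinatorica*, 1987.
4. C. Calude, S. Jain, B. Khoussainov, W. Li, F. Stephan. Deciding parity games in quasipolynomial time. *STOC*, 2017.
5. H. Chen. The tractability frontier of graph-like first-order query sets. arXiv, 2014; *JACM*, 2017.
6. H. Chen, V. Dalmau. Decomposing quantified conjunctive (or disjunctive) formulas. *LICS*, 2012.
7. E. A. Emerson, C. Jutla. Tree automata, mu-calculus and determinacy. *FOCS*, 1991.
8. C. Feier. Characterising fixed parameter tractability of query evaluation over guarded TGDs. arXiv:2101.11727.
9. D. Figueira, V. Ramanathan. When is the evaluation of extended CRPQ tractable? *PODS*, 2022.
10. D. Figueira, R. Morvan. Approximation and semantic tree-width of conjunctive regular path queries. *ICDT*, 2023.
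11. M. Grohe. The complexity of homomorphism and constraint satisfaction problems seen from the other side. *JACM*, 2007.
12. M. Grohe, T. Schwentick, L. Segoufin. When is the evaluation of conjunctive queries tractable? *STOC*, 2001.
13. D. Kozen. Lower bounds for natural proof systems. *FOCS*, 1977.
14. E. Grädel. Finite model theory and descriptive complexity. In [15].
15. E. Grädel et al. *Finite Model Theory and Its Applications*. Springer, 2007.
16. C. Papadimitriou, M. Yannakakis. On the complexity of database queries. *JCSS*, 1999.
17. M. Romero, P. Barceló, M. Vardi. The homomorphism problem for regular graph patterns. *LICS*, 2017.
18. N. Robertson, P. Seymour. Graph minors V: Excluding a planar graph. *JCTB*, 1986.
19. R. Thomas. A Menger-like property of tree-width: the finite case. *JCTB*, 1990.
20. M. Vardi. On the complexity of bounded-variable queries. *PODS*, 1995.
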